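\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\Di}{\mathscr{D}^\infty}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Differential equations of infinite order]{On the local solvability of differential equations of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

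\begin{abstract}
We prove that a generic linear differential equation of infinite order with entire coefficients, in any number of variables and of unknowns, has no nonzero holomorphic solution on any open set. We also construct an ordinary operator $P\neq0$ with coefficients of degree at most one such that $Pu=1$ is nowhere solvable, either in holomorphic functions or in hyperfunctions, and we show that every nonempty closed subset of $\C$ is the locus where some operator fails to be locally solvable. As an application, the ring $\Di$ of Sato, Kawai and Kashiwara satisfies neither of the Ore conditions.
\end{abstract}

\maketitle

\section{Introduction}
Let $P$ be a nonzero linear differential operator of finite order with holomorphic coefficients on a connected open subset of $\C^n$. For every point $x$ outside a proper analytic subset, the Cauchy--Kovalevskaya theorem shows that $P:\cO_x\to\cO_x$ is onto, and that it has a nonzero kernel if its order is positive. In particular, an equation $P_1u_1+P_2u_2=0$ in two unknowns always has nonzero local solutions. If $n=1$, a theorem of Sato moreover asserts that $P$ is onto on the hyperfunctions of any real interval where it is defined, singular points included (see \cite{Komatsu71}).

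The sheaf $\Di$ of differential operators of infinite order \cite{Sato59,SKK73} consists of the series $\sum_\alpha a_\alpha(x)\partial^\alpha$ whose coefficients decrease fast enough for the series to act on germs of holomorphic functions. These are exactly the continuous endomorphisms of the sheaf $\cO$ \cite{Ishimura78}. They enter the structure theory of systems in \cite{SKK73}, as well as Sato's approach to theta functions (see \cite{Kapranov26} for a recent account).

For constant coefficients, the existence theorems survive the passage to infinite order. A nonzero operator is onto on $\cO(U)$ for every convex open set $U$, by a theorem of Martineau \cite{Martineau67} (see also \cite{Korobeinik69}), and it is locally solvable in hyperfunctions \cite{Kawai70}. For variable coefficients, existence and index theorems have been obtained by Ishimura \cite{Ishimura85}, Aoki, Kashiwara and Kawai \cite{AKK86} and Aoki \cite{Aoki88} and, in spaces of entire functions, by Korobeinik and Epifanov \cite{KE71}, Ishimura and Jin \cite{IJ19} and Jin \cite{Jin21}. Each of these imposes conditions on the form of the operator or on its symbol. They leave open the basic question of whether an arbitrary nonzero operator is solvable at a general point, or at least at some point, as is the case in finite order. To our knowledge, neither a proof nor a counterexample was available, even for $n=1$.

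We answer this question in the negative, and we treat the homogeneous and the underdetermined equations at the same time.

\begin{theorem}\label{th:main}
Let $n,q\geq1$. There exist $P_1,\dots,P_q\in\Di(\C^n)$ with the following property. If $u_1,\dots,u_q$ are holomorphic on a nonempty connected open set, and if $P_1u_1+\dots+P_qu_q$ is the restriction of an entire function of finite order, then $u_1=\dots=u_q=0$.
\end{theorem}

Thus the equation $\sum P_ju_j=1$ has no solution near any point, and $(P_1,\dots,P_q)$ is a monomorphism of sheaves $\cO^q\to\cO$.

This behaviour is generic, and it cannot be avoided by asking the coefficients to decrease faster. In Section \ref{sec:spaces} we attach to every \emph{weight}, that is, to every sequence $M=(M_k)_{k\geq0}$ of real numbers $\geq1$, a Fr\'echet space $\Op_M(\C^n)$ of operators whose coefficients $a_\alpha$ are small compared with $1/(\alpha!\,M_{|\alpha|})$. For $M=1$ it is the whole of $\Di(\C^n)$.

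\begin{theorem}\label{th:generic}
Let $n,q\geq1$, let $M$ be a weight, and let $\cF$ be a countable union of compact subsets of $\cO(\C^n)$. Every $(P_1,\dots,P_q)$ in a dense $G_\delta$ subset of $\Op_M(\C^n)^q$ has the following property. If $U\subset\C^n$ is nonempty, open and connected, and if $u\in\cO(U)^q$ satisfies $\sum P_ju_j=f_{|U}$ for some $f\in\cF$, then $u=0$.
\end{theorem}

The set of entire functions of finite order is the union over $k\geq1$ of the sets $\{f: |f(x)|\leq k\exp(|x|^k)\text{ for all }x\}$, which are compact by Montel's theorem. Hence Theorem \ref{th:generic} contains Theorem \ref{th:main}.

In one variable we prove two further results. The first one shows that the theorems of Martineau and of Sato both break down for coefficients of degree one.

\begin{theorem}\label{th:linear}
For every weight $M$ there exists an operator
\[
P=xF(\partial)+G(\partial)\in\Op_M(\C),\qquad F(0)=1,
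\]
where $F(\partial)$ and $G(\partial)$ have constant coefficients, such that $Pu=1$ has no holomorphic solution on any nonempty open subset of $\C$, and no hyperfunction solution on any nonempty open subset of $\R$.
\end{theorem}

The second one shows that the set of singular points, which is discrete in finite order, can be any closed set.

\begin{theorem}\label{th:closed}
For every weight $M$ and every nonempty closed set $Z\subset\C$, there exists $P\in\Op_M(\C)$ such that $P:\cO_x\to\cO_x$ is
\begin{enumerate}
\item injective with infinite-dimensional cokernel if $x\in Z$,
\item surjective with infinite-dimensional kernel if $x\notin Z$.
\end{enumerate}
\end{theorem}

In Section \ref{sec:ring} we deduce from Theorem \ref{th:generic} that the stalks of $\Di$ have no classical ring of fractions and contain free algebras.

These statements are holomorphic counterparts of well-known facts about operators of finite order acting on non-analytic functions: Lewy's equation without solutions \cite{Lewy57}, and Nirenberg's vector field whose only homogeneous solutions are constant \cite{Nirenberg74}. Baire's theorem is used in this context by Lewy and, on a space of operators, by Jacobowitz and Treves \cite{JT83}. In \S\ref{sub:hyper} we follow H\"ormander's method \cite{Hormander60} of violating an a priori inequality for the adjoint. The obstruction to holomorphic solvability is of a different kind. It comes from singular points of operators of finite order, which can be created anywhere by arbitrarily small perturbations.

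Our proofs do not give a criterion for the solvability of a given operator. We also do not know whether the operators of Theorem \ref{th:main} can be chosen so as to be injective on hyperfunctions.

\section{Operators of infinite order with entire coefficients}\label{sec:spaces}

We use the maximum norm on $\C^n$ and on $\C^q$. We denote by $\Delta(a,\rho)$ the open polydisc with centre $a$ and radius $\rho$, and we call it \emph{rational} if $a\in(\Q+i\Q)^n$ and $\rho\in\Q$. We set $|u|_A=\sup_A|u|$, and $|u|_r=|u|_{\Delta(0,r)}$ for $r>0$. The space $\cO(U)$ carries the topology of locally uniform convergence.

\subsection{The sheaf $\Di$}
A section of $\Di$ on an open set $U\subset\C^n$ is a series $P=\sum_\alpha a_\alpha\partial^\alpha$, with $a_\alpha\in\cO(U)$, such that
\[
\sum_\alpha\alpha!\,r^{|\alpha|}|a_\alpha|_K<\infty\quad\text{for every compact $K\subset U$ and every $r>0$}.
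\]
Recall from \cite{SKK73} that $\Di$ is a sheaf of rings, that $\cO$ is a left module over it, and that the formal adjoint $P\mapsto P^*=\sum(-\partial)^\alpha\circ a_\alpha$ is an involutive anti-automorphism. The action of $\Di_x$ on $\cO_x$ is faithful, because the $a_\alpha$ are determined inductively by the images of the monomials.

\subsection{Weighted spaces of operators}

\begin{definition}
Let $M$ be a weight. We denote by $\Op_M=\Op_M(\C^n)$ the space of series $P=\sum a_\alpha\partial^\alpha$ with entire coefficients such that
\[
\|P\|_{M,r}:=\sum_\alpha\alpha!\,M_{|\alpha|}\,r^{|\alpha|}\,|a_\alpha|_r<\infty\quad\text{for all }r\geq1.
\]
\end{definition}

These norms make $\Op_M$ a Fr\'echet space, continuously included in $\Op_1=\Di(\C^n)$. Translations of $\C^n$ act on it by homeomorphisms. Truncating first the series and then the Taylor expansions of its coefficients, we see that the Weyl algebra $W_n=\C[x]\langle\partial\rangle$ is dense in $\Op_M$.

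We say that a sequence of operators \emph{converges with bounded order} if their orders are bounded and their coefficients converge in $\cO(\C^n)$. This mode of convergence is compatible with composition, by Leibniz's rule, and it implies convergence in $\Op_M$ for every $M$. All our perturbations will be of this kind.

\begin{lemma}\label{L:cont}\mbox{}
\begin{enumerate}
\item For every open set $U$, the map $(P,u)\mapsto Pu$ from $\Op_M\times\cO(U)$ to $\cO(U)$ is continuous.
\item The map $P\mapsto P^*$ is a homeomorphism of $\Op_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|x|<r$ and $\Delta(x,1/r)\Subset U$, Cauchy's inequalities give
\[
|Pu(x)|\leq\|P\|_{M,r}\,|u|_{\Delta(x,1/r)},
\]
which proves (1). The coefficient of $\partial^\beta$ in $P^*$ is
\[
b_\beta=\sum_{\alpha\geq\beta}(-1)^{|\alpha|}\binom\alpha\beta\partial^{\alpha-\beta}a_\alpha,
\]
so that $\beta!\,|b_\beta|_r\leq\sum_{\alpha\geq\beta}\alpha!\,|a_\alpha|_{r+1}$. There are at most $2^{|\alpha|}$ indices $\beta\leq\alpha$, hence $\|P^*\|_{1,r}\leq\|P\|_{1,2r}$. Since $P^{**}=P$, we get (2).
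\end{proof}

\subsection{Open conditions}
For $P\in\Op_M^q$ and $u\in\cO(U)^q$ we write $Pu=\sum_jP_ju_j$.

\begin{lemma}\label{L:open}
Let $K\subset\cO(U)^q$ be compact and let $\Phi\subset\cO(U)$ be closed. Then
\[
\cG(K,\Phi):=\{P\in\Op_M^q : Pu\notin\Phi\text{ for all }u\in K\}
\]
is open.
\end{lemma}

\begin{proof}
Assume that $P^{(k)}\to P$, and that $P^{(k)}u^{(k)}\in\Phi$ with $u^{(k)}\in K$. A subsequence of $(u^{(k)})$ tends to some $u\in K$, and $Pu\in\Phi$ by Lemma \ref{L:cont}(1). So the complement of $\cG(K,\Phi)$ is closed.
\end{proof}

\begin{notation}\label{N:K}
For $\Delta=\Delta(a,\rho)$ and an integer $\nu\geq1$, we set
\[
K(\Delta,\nu)=\{u\in\cO(\Delta)^q : |u|_\Delta\leq\nu,\ |u|_{\Delta(a,\rho/2)}\geq1/\nu\}.
\]
This set is compact by Montel's theorem, and does not contain $0$. Any bounded nonzero element of $\cO(\Delta)^q$ lies in $K(\Delta,\nu)$ for all large $\nu$.
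\end{notation}

\section{The solutions of a generic equation}

In this section we write $x=(t,y)\in\C\times\C^{n-1}$ and $\theta=t\partial_t$. We fix a polydisc $\Delta=D\times\Delta'$ centred at the origin, $\Delta'$ being a point if $n=1$. We expand any $w\in\cO(\Delta)$ as $\sum_{s\geq0}[w]_s\,t^s$ with $[w]_s\in\cO(\Delta')$, and we set $[w]_s=0$ for $s<0$. The maps $w\mapsto[w]_s$ are continuous.

\subsection{Taylor coefficients along a hyperplane}
Let us call $P\in W_n^q$ \emph{normalized} if there are $d\geq1$ and $\eta\in\C^*$ such that each $P_j-\eta\,\partial_t^d$ has order $<d$. Any element of $W_n^q$ becomes normalized if we add $\eta\,\partial_t^d$ to its entries, with $d$ large and $\eta\neq0$ arbitrary. Letting $\eta\to0$, we see that normalized elements are dense in $\Op_M^q$.

\begin{lemma}\label{L:coeff}
Let $P$ be normalized. There exist an integer $b\geq d$ and polynomials $p_{j,k}(s)\in W_{n-1}[s]$, for $1\leq j\leq q$ and $0\leq k\leq b$, such that
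\[
p_{j,0}(s)=\eta\,s(s-1)\cdots(s-d+1),\qquad \deg_sp_{j,k}<d\quad\text{for }k\geq1,
\]
and such that, for all $w\in\cO(\Delta)$ and all $s\geq b$,
\begin{equation}\label{E:coeff}
[P_jw]_{s-d}=\sum_{k=0}^bp_{j,k}(s-k)\,[w]_{s-k}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $P_j-\eta\,\partial_t^d$ is a finite sum of terms $t^e\partial_t^cQ$, with $c<d$ and $Q\in W_{n-1}$. Such a term sends $t^sh(y)$ to
\[
s(s-1)\cdots(s-c+1)\,t^{s-d+k}\,Qh,\qquad k=d-c+e\geq1.
\]
Therefore $P_j(t^sh)=\sum_{k=0}^bt^{s-d+k}p_{j,k}(s)h$, with $b$ and $p_{j,k}$ as stated. We conclude by applying $P_j$ termwise to the expansion of $w$.
\end{proof}

\subsection{Perturbations creating gaps}
We now compose each $P_j$ on the right with two operators close to the identity. One of them creates $q$ gaps far out in the Taylor expansion of each unknown. The other one copies the first coefficients of the $j$th unknown into the $j$th gap. The single equation $Pu=f$ then constrains the first coefficients of each unknown separately.

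\begin{proposition}\label{P:dense}
Let $K\subset\cO(\Delta)^q\smallsetminus\{0\}$ and $\Phi\subset\cO(\C^n)$ be compact. Then $\cG(K,\Phi_{|\Delta})$ is dense in $\Op_M^q$.
\end{proposition}

\begin{proof}
It suffices to approximate a normalized $P$. Let $d,\eta,b$ be as above.

The sets $\{u\in K : [u_j]_i=0\text{ for all $j$ and all }i<m\}$ are compact, decrease with $m$ and have empty intersection. We can thus fix $m\geq1$ such that
\begin{equation}\label{E:m}
\text{no $u\in K$ satisfies $[u_j]_i=0$ for all $1\leq j\leq q$ and $0\leq i<m$.}
\end{equation}

For $N>b+m$, we set
\[
\gamma_N=\sup\bigl\{|[f]_s|_{\Delta'} : f\in\Phi\cup\{0\},\ s\geq N-d\bigr\},\qquad\delta_N=\max\bigl(\gamma_N^{1/2},N^{-N}\bigr).
\]
Since $\Phi$ is compact, Cauchy's inequalities give for every $R\geq1$ a constant $C_R$ with $\gamma_N\leq C_RR^{d-N}$. It follows that
\begin{equation}\label{E:delta}
\delta_N>0,\qquad\delta_N^{1/N}\to0,\qquad\gamma_N/\delta_N\to0\qquad(N\to\infty).
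\end{equation}
We now define
\begin{gather*}
S_N=\{\ell N+i : 1\leq\ell\leq q,\ -b\leq i<m\},\qquad A_N=\prod_{s\in S_N}\Bigl(1-\frac\theta s\Bigr),\\
P^{(N)}_j=P_j\circ(1+\delta_Nt^{jN})\circ A_N.
\end{gather*}
The set $S_N$ has $q(b+m)$ elements, all of them $\geq N-b$. Hence $A_N\to1$ with bounded order. By \eqref{E:delta}, $\delta_Nt^{jN}\to0$ in $\cO(\C^n)$. Therefore $P^{(N)}\to P$ in $\Op_M^q$, and it remains to show that $P^{(N)}\in\cG(K,\Phi_{|\Delta})$ for large $N$.

Assume the contrary. Along a sequence of integers $N\to\infty$ we then have $P^{(N)}u^{(N)}=f^{(N)}$ on $\Delta$, with $u^{(N)}\in K$ and $f^{(N)}\in\Phi$, and we may assume that $u^{(N)}$ tends to some $u\in K$. Set
\[
v^{(N)}_j=A_Nu^{(N)}_j,\qquad w^{(N)}_j=(1+\delta_Nt^{jN})\,v^{(N)}_j.
\]
Then $\sum_jP_jw_j^{(N)}=f^{(N)}$, and $v_j^{(N)}\to u_j$ by Lemma \ref{L:cont}(1). Since $\theta t^s=st^s$, we have $[v_j^{(N)}]_s=0$ for $s\in S_N$. So, for $1\leq\ell\leq q$ and $-b\leq i<m$,
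\[
[w_j^{(N)}]_{\ell N+i}=\delta_N\,[v_j^{(N)}]_{(\ell-j)N+i}.
\]
The index $(\ell-j)N+i$ belongs to $S_N$ if $\ell>j$, and is negative if $\ell<j$. Thus
\begin{equation}\label{E:gap}
[w_j^{(N)}]_{\ell N+i}=
\begin{cases}
\delta_N\,[v_\ell^{(N)}]_i&\text{if }j=\ell,\\
0&\text{if }j\neq\ell.
\end{cases}
\end{equation}

Fix $1\leq\ell\leq q$ and $0\leq i<m$, and take the coefficient of $t^{\ell N+i-d}$ in the equation $\sum_jP_jw_j^{(N)}=f^{(N)}$. By \eqref{E:coeff} and \eqref{E:gap} we obtain
\[
\delta_N\sum_{k=0}^bp_{\ell,k}(\ell N+i-k)\,[v_\ell^{(N)}]_{i-k}=[f^{(N)}]_{\ell N+i-d}.
\]
We divide by $\delta_N(\ell N)^d$ and let $N\to\infty$. The right-hand side is then bounded by $\gamma_N/\delta_N$, so it tends to $0$. On the left-hand side, the terms with $k\geq1$ tend to $0$ in $\cO(\Delta')$, because $\deg_sp_{\ell,k}<d$ and the $[v_\ell^{(N)}]_{i-k}$ converge. The term with $k=0$ tends to $\eta\,[u_\ell]_i$. Hence $[u_\ell]_i=0$ for all such $\ell$ and $i$, which contradicts \eqref{E:m}.
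\end{proof}

\begin{proof}[Proof of Theorem \ref{th:generic}]
Write $\cF=\bigcup_k\Phi_k$ with $\Phi_k$ compact. By translation, Proposition \ref{P:dense} holds for polydiscs with any centre. Together with Lemma \ref{L:open}, it shows that the sets
\[
\cG\bigl(K(\Delta,\nu),\Phi_{k|\Delta}\bigr),\qquad\Delta\text{ rational},\quad\nu,k\geq1,
\]
are open and dense. By Baire's theorem, their intersection is a dense $G_\delta$ set. Let $P$ belong to it, and assume that $Pu=f_{|U}$ with $f\in\Phi_k$ and $u\neq0$. Choose a rational polydisc $\Delta\Subset U$. As $U$ is connected, $u_{|\Delta}$ is nonzero. It is also bounded, so it lies in some $K(\Delta,\nu)$, a contradiction.
\end{proof}

\begin{example}
The mechanism can be seen on the equation $u_1+u_2=0$ in one variable. With $A=(1-\theta/N)(1-\theta/(2N))$ and $\delta=N^{-N}$, this equation is the limit of
\[
(1+\delta t^N)Au_1+(1+\delta t^{2N})Au_2=0.
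\]
The coefficients of $t^N$ and $t^{2N}$ on the left-hand side are $\delta u_1(0)$ and $\delta u_2(0)$. So every solution of the perturbed equation which is holomorphic at $0$ vanishes there, and none of them is close to the solution $(1,-1)$ of the limit equation.
\end{example}

\section{Ordinary differential equations of infinite order}

In this section $n=q=1$, and we write $\partial=d/dx$.

\subsection{Coefficients of degree one}
We will apply Baire's theorem in a suitable closed subset of $\Op_M$.

\begin{definition}
For $a\in\C$, let $\cC_a$ be the set of operators
\[
L=(x-a)F(\partial)-H(\partial),\qquad F,H\in\C[\xi],\quad F(0)=1,
\]
for which there exists $h\in\C[\xi]$ with $h(0)=1$ and $H/F=h'/h$.
\end{definition}

Since $h(\partial)\circ(x-a)=(x-a)h(\partial)+h'(\partial)$, such an operator satisfies
\begin{equation}\label{E:hL}
h(\partial)\circ L=(x-a)\,(hF)(\partial).
\end{equation}
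As $h(\partial)1=1$, an equality $Lu=1$ would give $1=(x-a)(hF)(\partial)u$. Hence $Lu=1$ has no holomorphic solution near $a$. The next lemma allows us to move this obstruction to any other point by a small perturbation.

\begin{lemma}\label{L:move}
Let $L=(x-a)F(\partial)-H(\partial)$ belong to $\cC_a$. For all $c,\sigma\in\C$, the operator $L_\sigma:=L-\sigma\,\partial\circ F(\partial)$ lies in the closure of $\cC_c$ in $\Op_M$.
\end{lemma}

\begin{proof}
Set $g(\xi)=(a-c)\xi+\sigma\xi^2/2$ and, for $N\geq1$,
\[
F_N=(1+g/N)F,\qquad H_N=(1+g/N)H+g'F,\qquad h_N=(1+g/N)^Nh.
\]
Then $F_N(0)=h_N(0)=1$ and
\[
\frac{h_N'}{h_N}=\frac HF+\frac{g'}{1+g/N}=\frac{H_N}{F_N}.
\]
So $(x-c)F_N(\partial)-H_N(\partial)$ belongs to $\cC_c$. As $N\to\infty$, it converges with bounded order to $(x-c)F(\partial)-H(\partial)-(g'F)(\partial)=L_\sigma$.
\end{proof}

Taking $\sigma=0$, we see that the closure $\cC$ of $\cC_a$ in $\Op_M$ does not depend on $a$. It is completely metrizable, and it is nonempty since it contains $x$. The coefficients $a_k$ of an element of $\cC_a$ have degree $\leq1$, and $a_0'=1$. These conditions being closed, every element of $\cC$ has the form $xF(\partial)+G(\partial)$ with $F(0)=1$, where $F$ and $G$ are now power series.

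\begin{proposition}\label{P:hol}
For every $P$ in a dense $G_\delta$ subset of $\cC$, the equation $Pu=1$ has no holomorphic solution on any nonempty open set.
\end{proposition}

\begin{proof}
Let $\Delta$ be a rational disc with centre $a$ and let $\nu\geq1$. The set $\cC\cap\cG(K(\Delta,\nu),\{1\})$ is open in $\cC$ by Lemma \ref{L:open}. It contains $\cC_a$ by \eqref{E:hL}, so it is dense. Any local solution of $Pu=1$ restricts to an element of some $K(\Delta,\nu)$, and we conclude by Baire's theorem.
\end{proof}

\subsection{Hyperfunction solutions}\label{sub:hyper}
We use the following standard facts (see \cite{Sato59,SKK73}). The sheaf of hyperfunctions on $\R$ is flabby and is a module over $\Di_{|\R}$. A hyperfunction $v$ with support in a compact set $J\subset\R$ is an analytic functional carried by $J$: for every compact neighbourhood $W$ of $J$ in $\C$, there is a constant $C$ such that $|\langle v,\varphi\rangle|\leq C|\varphi|_W$ for all entire $\varphi$. Lastly, $\langle Pv,\varphi\rangle=\langle v,P^*\varphi\rangle$ for $P\in\Di(\C)$.

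\begin{proposition}\label{P:hyp}
For every $P$ in a dense $G_\delta$ subset of $\cC$, the equation $Pu=1$ has no hyperfunction solution on any nonempty open subset of $\R$.
\end{proposition}

\begin{proof}
Let $I=[a-\rho,a+\rho]$ with $a,\rho\in\Q$ and $\rho>0$. Let $W$ be the closure of $\Delta(a,2\rho)$, and let $W'$ be the union of the closures of the two discs $\Delta(a\pm\rho,\rho/4)$. For $\nu\geq1$, let $\cG_{I,\nu}$ be the set of those $P\in\cC$ for which some entire function $\varphi$ satisfies
\begin{equation}\label{E:apriori}
\Bigl|\int_I\varphi\,dx\Bigr|>\nu\bigl(|P^*\varphi|_W+|\varphi|_{W'}\bigr).
\end{equation}
It is open in $\cC$ by Lemma \ref{L:cont}.

Let us show that it is dense. Take $L\in\cC_a$, with associated polynomials $F,H,h$. For $\sigma>0$, the operator $L_\sigma$ belongs to $\cC$ by Lemma \ref{L:move}, and \eqref{E:hL} gives
\[
h(\partial)\circ L_\sigma=(x-a-\sigma\partial)\circ(hF)(\partial).
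\]
Set $\psi_\sigma=(2\pi\sigma)^{-1/2}\exp\bigl(-(x-a)^2/(2\sigma)\bigr)$ and $\varphi_\sigma=h(-\partial)\psi_\sigma$. Taking adjoints, we find
\[
L_\sigma^*\varphi_\sigma=(hF)(-\partial)\,(x-a+\sigma\partial)\psi_\sigma=0.
\]
On $W'$ we have $\operatorname{Re}\bigl((x-a)^2\bigr)\geq\rho^2/2$, so $\psi_\sigma$ and each of its derivatives tend to $0$ uniformly on $W'$ when $\sigma\to0$. It follows that $|\varphi_\sigma|_{W'}\to0$ and, since $\partial I\subset W'$, that $\int_I\varphi_\sigma\,dx\to h(0)=1$. Thus $L_\sigma\in\cG_{I,\nu}$ for small $\sigma$. Since $L_\sigma\to L$ and $\cC_a$ is dense in $\cC$, so is $\cG_{I,\nu}$.

Let now $P$ belong to all the sets $\cG_{I,\nu}$, and assume that $Pu=1$ has a hyperfunction solution on a nonempty open set. Choose $I$ as above inside this set. By flabbiness, there is a hyperfunction $\tilde u$ on $\R$, supported in $I$, which agrees with $u$ on the interior of $I$. Then $v=P\tilde u-\mathbf 1_I$ is supported in $\partial I$. For every entire $\varphi$ we have
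\[
\int_I\varphi\,dx=\langle\tilde u,P^*\varphi\rangle-\langle v,\varphi\rangle,
\]
and the modulus of the right-hand side is at most $\nu(|P^*\varphi|_W+|\varphi|_{W'})$ for some integer $\nu$ independent of $\varphi$. This contradicts \eqref{E:apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:linear}]
The dense $G_\delta$ subsets of $\cC$ given by Propositions \ref{P:hol} and \ref{P:hyp} have a common point.
\end{proof}

\subsection{Operators with a prescribed singular set}
The operator of Theorem \ref{th:closed} will be an infinite product of operators
\[
E_{a,\eps}=1-\eps\,(x-a)\circ\partial\circ(x-a),\qquad a\in\C,\quad\eps>0.
\]
We first study such a factor at the point $a$, where it gives rise to Euler's divergent series, and then away from $a$.

\begin{lemma}\label{L:drop}
The operator $E_{a,\eps}$ is injective on $\cO_a$. If $Q\in W_1\smallsetminus\{0\}$ has a nonzero kernel on $\cO_a$, there are arbitrarily small $\eps>0$ such that
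\[
\dim\ker(QE_{a,\eps}:\cO_a\to\cO_a)<\dim\ker(Q:\cO_a\to\cO_a)<\infty.
\]
\end{lemma}

\begin{proof}
We may assume $a=0$. For $u=\sum u_kx^k$ and $v=\sum v_kx^k$, the equation $E_{0,\eps}u=v$ reads $v_0=u_0$ and $v_k=u_k-\eps ku_{k-1}$ for $k\geq1$, that is,
\[
\frac{u_k}{k!\,\eps^k}=\sum_{i=0}^k\frac{v_i}{i!\,\eps^i}\qquad(k\geq0).
\]
This proves injectivity. Moreover, the left-hand side tends to $0$ if $u$ is convergent. So, if $v\in E_{0,\eps}\cO_0$, the entire function $\hat v(\tau)=\sum v_i\tau^i/i!$ vanishes at $1/\eps$.

The kernel of $Q$ has dimension at most the order of $Q$. Fix $v\neq0$ in it. Since $\hat v\neq0$, there are arbitrarily small $\eps>0$ with $\hat v(1/\eps)\neq0$. For those, $E_{0,\eps}$ maps $\ker(QE_{0,\eps})$ injectively to a subspace of $\ker Q$ which does not contain $v$.
\end{proof}

We denote by $H^\infty(D)$ the space of bounded holomorphic functions on $D$.

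\begin{lemma}\label{L:inverse}
Let $D'\Subset D$ be open discs and let $a\notin D$. There exist a constant $C$ and, for each $\eps>0$, a linear map $R:H^\infty(D)\to H^\infty(D')$ such that
\[
E_{a,\eps}Rg=g\ \text{ on }D',\qquad|Rg-g|_{D'}\leq C\eps\,|g|_D.
\]
\end{lemma}

\begin{proof}
The coordinate $z=-1/(x-a)$ identifies the closure of $D'$ with a closed disc $\widetilde D$. We have $\partial_z=(x-a)^2\partial$, hence
\[
(x-a)\circ E_{a,\eps}=(1-\eps\partial_z)\circ(x-a).
\]
We regard $\tilde g=(x-a)g$ as a holomorphic function of $z$ near $\widetilde D$. Let $z_1$ be the point of $\widetilde D$ with largest real part, and set
\[
w(z)=\tilde g(z)+\eps\tilde g'(z)+\eps\int_z^{z_1}e^{(z-\zeta)/\eps}\,\tilde g''(\zeta)\,d\zeta.
\]
Differentiation shows that $(1-\eps\partial_z)w=\tilde g$. On the segment from $z$ to $z_1$ the exponential has modulus $\leq1$, so
\[
|w-\tilde g|_{\widetilde D}\leq\eps\bigl(|\tilde g'|_{\widetilde D}+\operatorname{diam}(\widetilde D)\,|\tilde g''|_{\widetilde D}\bigr).
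\]
By Cauchy's inequalities, $Rg=w/(x-a)$ has the desired properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:closed}]
We fix a complete metric defining the topology of $\Op_M$. Let $(\Delta_i,\nu_i)_{i\geq1}$ enumerate the pairs formed by a rational disc meeting $Z$ and a positive integer. Let $\cG_i$ be the open set $\cG(K(\Delta_i,\nu_i),\Phi_i)$, where $\Phi_i$ is the space of polynomials of degree $<\nu_i$. Let $D_j=\Delta(c_j,\rho_j)$, $j\geq1$, enumerate the rational discs such that the closure of $\Delta(c_j,2\rho_j)$ does not meet $Z$ (there are none if $Z=\C$). We set
\[
D_{j,k}=\Delta\bigl(c_j,(1+2^{-k})\rho_j\bigr)\qquad(k\geq0).
\]

We will choose points $a_k\in Z$ and numbers $\eps_k>0$, and define
\[
Q_0=1,\qquad Q_k=Q_{k-1}\circ E_{a_k,\eps_k}.
\]
Let $R_{j,k}:H^\infty(D_{j,k-1})\to H^\infty(D_{j,k})$ be the right inverse of $E_{a_k,\eps_k}$ given by Lemma \ref{L:inverse}. The operator $Q_k$ has order $k$, and all the zeros of its leading coefficient lie in $Z$. Its kernel $V_{j,k}$ on $\cO(D_j)$ has therefore dimension $k$, and consists of functions which extend holomorphically to a neighbourhood of the closure of $D_{j,0}$. Note that $R_{j,k}V_{j,k-1}\subset V_{j,k}$.

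Once $Q_{k-1}$ and $a_k$ are chosen, the following conditions hold for all small enough $\eps_k$:
\begin{enumerate}
\item[(a)] the distance from $Q_k$ to $Q_{k-1}$ is at most $2^{-k}$;
\item[(b)] $|R_{j,k}g-g|_{D_{j,k}}\leq2^{-k}|g|_{D_{j,k-1}}$ for all $j\leq k$ and $g\in H^\infty(D_{j,k-1})$;
\item[(c)] $|R_{j,k}g-g|_{D_j}\leq2^{-k}|g|_{D_j}$ for all $j\leq k$ and $g\in V_{j,k-1}$.
\end{enumerate}
Indeed, $Q_k\to Q_{k-1}$ with bounded order when $\eps_k\to0$, which gives (a). Condition (b) follows from Lemma \ref{L:inverse}. So does (c), because all norms on $V_{j,k-1}$ are equivalent.

The construction proceeds in stages, and stage $i$ ends with the choice of an open ball $B_i\subset\Op_M$. At stage $i$ we fix $a\in\Delta_i\cap Z$ and we append one or more factors with $a_k=a$. Each $\eps_k$ is taken so small that (a), (b), (c) hold and that $Q_k$ stays in $B_1\cap\dots\cap B_{i-1}$. By Lemma \ref{L:drop}, we can also arrange that the dimension of the kernel of $\partial^{\nu_i}Q_k$ on $\cO_a$ drops at each step as long as it is positive; if it is zero, it remains so. We end the stage when this kernel is zero. Then $Q_k\in\cG_i$, since every element of $K(\Delta_i,\nu_i)$ has a nonzero germ at $a$. We take for $B_i$ a ball centred at $Q_k$ whose closure lies in $\cG_i$.

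By (a), the sequence $(Q_k)$ has a limit $P$, and $P\in\cG_i$ for all $i$. Let $x\in Z$ and let $u\in\cO_x$ be nonzero. There is a rational disc $\Delta\ni x$ such that $u\in K(\Delta,\nu)$ for all large $\nu$. Hence $Pu$ is not a polynomial. So $P$ is injective on $\cO_x$, and the space of polynomials injects into its cokernel. This proves (1).

To prove (2), fix $j$ and $k$, and let $g\in H^\infty(D_{j,k})$. Set $g_k=g$ and $g_l=R_{j,l}g_{l-1}$ for $l>k$. By (b), the norms $|g_l|_{D_{j,l}}$ are bounded, and $(g_l)$ converges uniformly on $D_j$. Its limit $T_{j,k}g$ depends linearly on $g$. We have $Q_lg_l=Q_kg$ for all $l\geq k$, so Lemma \ref{L:cont}(1) yields
\begin{equation}\label{E:T}
P\,T_{j,k}g=Q_kg\quad\text{on }D_j.
\end{equation}
Let $x\notin Z$. Given $g\in\cO_x$, we can choose $j$ with $x\in D_j$ and $g\in H^\infty(D_{j,0})$, and \eqref{E:T} with $k=0$ shows that $g\in P\cO_x$. Lastly, let $x\in D_j$ and $k\geq j$. By \eqref{E:T}, $T_{j,k}$ sends $V_{j,k}$ to the kernel of $P$. By (c),
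\[
|T_{j,k}g|_{D_j}\geq\prod_{l>k}(1-2^{-l})\,|g|_{D_j}\qquad(g\in V_{j,k}),
\]
so this map is injective. The kernel of $P$ on $\cO_x$ has thus dimension $\geq k$ for every $k$.
\end{proof}

\section{Application to the ring $\Di$}\label{sec:ring}
A ring $A$ satisfies the right Ore condition if, for any $a\in A$ and any non-zero-divisor $s$, there exist $a'\in A$ and a non-zero-divisor $s'$ with $as'=sa'$. The left condition is symmetric. These conditions express the existence of a classical ring of right, or left, fractions. The ring of germs of operators of finite order is a Noetherian domain, so it satisfies both. This is no longer so in infinite order.

\begin{corollary}\label{C:ore}
Let $n\geq1$. There exist $P_1,P_2\in\Di(\C^n)$ such that, for every $x\in\C^n$,
\begin{enumerate}
\item the maps $(A_1,A_2)\mapsto P_1A_1+P_2A_2$ and $(A_1,A_2)\mapsto A_1P_1+A_2P_2$ from $(\Di_x)^2$ to $\Di_x$ are injective;
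\item $P_1$ and $P_2$ freely generate a free $\C$-subalgebra of $\Di_x$.
\end{enumerate}
In particular, on a complex manifold of positive dimension, no stalk of $\Di$ satisfies the right or the left Ore condition.
\end{corollary}

\begin{proof}
We apply Theorem \ref{th:generic} with $q=2$ and $M=1$, taking for $\cF$ the set of constant functions. By Lemma \ref{L:cont}(2), we can choose $(P_1,P_2)$ so that both $(P_1,P_2)$ and $(P_1^*,P_2^*)$ belong to the resulting dense $G_\delta$ set.

If $P_1A_1+P_2A_2=0$, then $P_1(A_1u)+P_2(A_2u)=0$ for each $u\in\cO_x$. Hence $A_1u=A_2u=0$, and $A_1=A_2=0$ by faithfulness. The second map in (1) is treated in the same way after taking adjoints. It follows that $P_1$ and $P_2$ are non-zero-divisors, and that
\[
P_1\Di_x\cap P_2\Di_x=0=\Di_xP_1\cap\Di_xP_2.
\]
So both Ore conditions fail.

For (2) we adapt Jategaonkar's argument \cite{Jategaonkar69}. We show by induction on the degree that a noncommutative polynomial $R$ is zero as soon as $R(P_1,P_2)$ kills the function $1$. This is clear for constants. In general, write $R=c+X_1R_1+X_2R_2$ and set $u_j=R_j(P_1,P_2)1$. Then $P_1u_1+P_2u_2=-c$. Therefore $u_1=u_2=0$ and $c=0$, and $R_1=R_2=0$ by induction.
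\end{proof}

In terms of equations, the injectivity of the second map in (1) means that the overdetermined system $P_1u=f_1$, $P_2u=f_2$ has no differential compatibility condition, of finite or infinite order, near any point.

\end{document}
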